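# Occupied Processes: Itô's Formula Without Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tissot-Daguette proved Itô's formula for $\mathcal C^{1,2}$ functionals $f(\mathcal O_t,X_t)$ of a real continuous semimartingale $X$ and its occupation flow $\mathcal O$. We find the exact regularity needed in the space variable. Let $f$ be continuous in $x$ and Lipschitz along the flow, and let $X$ be Brownian motion. Then $f(\mathcal O,X)$ is an Itô process if and only if $f(\mathcal O_t,\cdot)$ is $W^{2,1}_{\rm loc}$ inside the range of the path for almost every $t$, and $\partial_{xx}f$ is integrable along the path. Itô's formula then holds. Sufficiency extends to continuous local martingales with a locally square-integrable drift, and fails for general path functionals. For arbitrary continuous semimartingales, we replace the $\mathcal C^2$ hypothesis in $x$ by a Lipschitz first derivative. As an application, for locally bounded $\phi$, the process $\int_0^t\phi(W_t-W_s)ds$ is a semimartingale exactly when $\phi\in H^1_{\rm loc}$.

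## 1 Introduction

Rogers and Walsh [16] discovered that the time spent by a Brownian motion $W$ below its current level is not a semimartingale. Their process is the case $\phi=1_{[0,\infty)}$ of
$$Y_t=\int_0^t\phi(W_t-W_s)\,ds. \tag{1}$$
A smooth kernel $\phi$ does give a semimartingale. Where is the border?

The question belongs to the calculus of occupied processes of Tissot-Daguette [19]. For a continuous semimartingale $X$, set $\mathcal O_t=\int_0^t\delta_{X_s}d\langle X\rangle_s$ and $Z_t=(\mathcal O_t,X_t)$. The main result of [19], Theorem 3.1, is
$$df(Z_t)=\Big(\partial_{\mathfrak o}+\tfrac12\partial_{xx}\Big)f(Z_t)\,d\langle X\rangle_t+\partial_xf(Z_t)\,dX_t. \tag{2}$$
It assumes $f\in\mathcal C^{1,2}$: the linear derivative $\delta_{\mathfrak o}f$ and the derivatives $\partial_xf,\partial_{xx}f$ exist and are jointly continuous. For (1), this requires $\phi\in\mathcal C^2$. The later extensions to several dimensions and general clocks [4, 18] also assume $\mathcal C^{1,2}$ regularity.

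Without path dependence, much more is known. Krylov's formula [11] covers Sobolev functions, and Ananova and Cont [2] give a recent pathwise Sobolev formula. The process $g(W)$ is a semimartingale exactly when $g$ is a difference of convex functions [8, 20], and Chitashvili and Mania [7] treat $g(t,W_t)$.

In the functional Itô calculus [9, 10], nonsmooth formulas come in two kinds. The first has a local time term and needs joint regularity of the first space derivative [14, 17]. The second assumes a continuous first derivative and identifies the martingale part [6]. Neither characterizes the functionals for which (2) holds.

### 1.1 Contributions

We replace differentiability in $\mathfrak o$ by a Lipschitz bound. Theorem 3.1 then proves Itô's formula under the conditions
$$f(\mathcal O_t,\cdot)\in W^{2,1}_{\rm loc}\Big(\min_{s\le t}X_s,\max_{s\le t}X_s\Big)\ \text{ a.e.},\qquad \int_0^t|\partial_{xx}f(Z_s)|\,d\langle X\rangle_s<\infty .$$
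No joint continuity of derivatives, no moment, and no bound on $\partial_{xx}f$ away from the path is required. For Brownian motion, these conditions are also necessary. Example 1 shows that the theorem is false for general path functionals.

Theorem 3.1 restricts the drift of $X$. Theorem 3.2 covers the whole setting of [19, Theorem 3.1], namely every continuous semimartingale and both clocks. It contains that theorem and assumes no second derivative. As in the body of [19], we work in one dimension.

Our main tool is a growth lemma for occupied Brownian motion (Proposition 3). It says that a nonnegative occupation functional cannot keep its mass away from the spot $W_t$. It takes the place of Krylov's estimate on this infinite-dimensional state space.

### 1.2 Applications

Theorem 4.1 settles (1): the border is $H^1_{\rm loc}$, a full derivative below $\mathcal C^2$. Proposition 2 shows that every square-integrable occupation payoff of Brownian motion has a price that is weakly differentiable in the spot, and that this derivative is the hedge. The regularity statement in the Feynman–Kac theorem of [19] needs a twice differentiable payoff.

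## 2 Occupied Processes

Let $X=M+A$ be a real continuous semimartingale on a filtered space $(\Omega,\mathcal F,\mathbb F,\mathbb Q)$ with the usual conditions. By conditioning and translation, we take $X_0=0$. We write $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. For processes, "a.e." refers to $d\langle X\rangle\otimes\mathbb Q$.

Let $\mathcal M^c$ be the set of positive measures $\mathfrak o$ with a continuous, compactly supported density $\ell$. Let $I(\mathfrak o)$ be the interior of the support. An *occupation functional* is a measurable function $f(\mathfrak o,x)$, defined at least on $\mathcal M^c\times\mathbb R$.

In this section $X=W$ is Brownian motion in its augmented filtration, with local times $L^x_t$. Thus $\mathcal O_t\in\mathcal M^c$ and $I(\mathcal O_t)=(\min_{s\le t}W_s,\max_{s\le t}W_s)$. Introduce
$$\mu=\int_0^\infty\mathbb Q(Z_t\in\cdot)\,dt,\qquad \nu=\int_0^\infty\mathbb Q(\mathcal O_t\in\cdot)\,dt,$$
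and their restrictions $\mu_T,\nu_T$ to $\{\mathfrak o(\mathbb R)<T\}$. Note that $t=\mathcal O_t(\mathbb R)$ is a function of $Z_t$.

### 2.1 Locating the Spot

The occupation measure does not reveal where the path ends.

**Proposition 1.** *Let*
$$p(\mathfrak o,x)=\sqrt{\frac{\ell(x)}{\ell(0)}}\,\exp\Big(\frac12\Big|\int_0^x\frac{dy}{\ell(y)}\Big|\Big)1_{I(\mathfrak o)}(x),\qquad \pi(\mathfrak o,x)=\frac{p(\mathfrak o,x)}{\int p(\mathfrak o,y)dy}.$$
*Then $\mu(d\mathfrak o,dx)=\nu(d\mathfrak o)\,\pi(\mathfrak o,x)\,dx$. For $\nu$-a.e. $\mathfrak o$, the density $\pi(\mathfrak o,\cdot)$ is positive and continuous on $I(\mathfrak o)$.*

*Proof.* See A.1. ∎

This is a short consequence of the Ray–Knight decomposition used by Biane and Yor [5] and Leuridan [13]. For conditioning the whole path on its local times, see Warren and Yor [21].

### 2.2 Conditional Expectations

Let $\mathbb H_T$ consist of the $u\in L^2(\mu_T)$ such that $u(\mathfrak o,\cdot)\in H^1_{\rm loc}(I(\mathfrak o))$ for $\nu_T$-a.e. $\mathfrak o$, and
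$$\|u\|_{\mathbb H_T}^2=\int(u^2+|\partial_xu|^2)\,d\mu_T<\infty .$$
We always use the version that is continuous in $x$.

By Proposition 1, a convergent sequence in $L^2(\mu_T)$ has a subsequence converging in $L^2_{\rm loc}(I(\mathfrak o))$ for a.e. $\mathfrak o$. Hence $\mathbb H_T$ is a Hilbert space. This is the standard closability argument for Dirichlet forms [1].

**Proposition 2.**

I. *Let $\varphi(Z_T)\in L^2(\mathbb Q)$ and $v(Z_t)=\mathbb E_t[\varphi(Z_T)]$. Then $v\in\mathbb H_T$ and*
$$\varphi(Z_T)=\mathbb E[\varphi(Z_T)]+\int_0^T\partial_xv(Z_t)\,dW_t .$$

II. *Let $\xi\in L^2(\mathcal F_\infty)$ and $u(Z_t)=\mathbb E[\xi\,|Z_t]$. Then $u\in\mathbb H_T$ and $\|u\|_{\mathbb H_T}^2\le5\,\mathbb E[\xi^2]$.*

*Proof.* See A.2. ∎

### 2.3 A Growth Lemma

The name refers to the analogy with Krylov and Safonov [12].

**Proposition 3.** *There is a universal $c\in(0,1)$ with the following property. Let $g\ge0$ be an occupation functional, $\kappa\ge0$, and $B\in\mathcal F_\infty$ with $\mathbb Q(B)\ge1-c$. Suppose that a.s. on $B$,*
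$$\int_{-1}^1g(\mathcal O_t,x)\,dx\ge\kappa\quad\text{for a.e. } t\le1\text{ such that }[-1,1]\subset I(\mathcal O_t).$$
*Then $\mathbb E\big[1_B\int_0^1g(Z_t)dt\big]\ge c\kappa$.*

*Proof.* By Proposition 1, there is $\eta>0$ such that $\mathcal N=\{\mathfrak o:\pi(\mathfrak o,\cdot)\ge\eta\text{ on }[-1,1]\}$ has measure $\beta=\nu_1(\mathcal N)>0$.

Let $u(Z_t)=\mathbb Q(B^c|Z_t)$, so that $\|u\|^2_{\mathbb H_1}\le5c$. Since $\sup_{[-1,1]}u^2\le2\int_{-1}^1(u^2+|\partial_xu|^2)dx$, Chebyshev's inequality gives
$$\nu_1\Big(\mathcal N\cap\Big\{\sup_{[-1,1]}u>\tfrac12\Big\}\Big)\le 40c/\eta .$$
By hypothesis, $\nu_1(\mathcal N\cap\{\int_{-1}^1g\,dx<\kappa\})\le\mathbb Q(B^c)\le c$.

If $c(1+40/\eta)\le\beta/2$, the rest of $\mathcal N$ has measure at least $\beta/2$. Therefore
$$\mathbb E\Big[1_B\int_0^1g(Z_t)dt\Big]=\int g\,(1-u)\,d\mu_1\ge\frac{\beta\eta}{4}\kappa .$$
Choose also $c\le\beta\eta/4$. ∎

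## 3 Itô Calculus

From now on $f$ is continuous in $x$. We write $F(t,x)=f(\mathcal O_t,x)$ and $Y_t=f(Z_t)$. The derivatives $\partial_xf,\partial_{xx}f$ are the pointwise ones, set to zero where they do not exist.

### 3.1 Occupation Derivative

**Definition 1.** The functional $f$ is *Lipschitz along the flow* if, almost surely, for each $R$ there is $K=K(R,\omega)<\infty$ with
$$|F(t,x)-F(s,x)|\le K\big(\langle X\rangle_t-\langle X\rangle_s\big),\qquad s\le t\le R,\ |x|\le R. \tag{L}$$

This holds if $f$ is Lipschitz in $\mathfrak o$ for the total variation norm, locally uniformly in $x$. It makes $F$ jointly continuous.

As in [14, 17], we mollify in the space variable only. For $0<r\le1$, put $\rho_r(z)=r^{-2}(r-|z|)^+$ and $F_r(t,\cdot)=F(t,\cdot)*\rho_r$. Then
$$\Gamma^r_t:=\partial_{xx}F_r(t,X_t)=\frac{F(t,X_t+r)-2F(t,X_t)+F(t,X_t-r)}{r^2}.$$
The fields $F_r,\partial_xF_r,\partial_{xx}F_r$ inherit (L). So the densities $\dot F_r(t,x)=dF_r(t,x)/d\langle X\rangle_t$, first taken for rational $x$, are locally bounded and locally Lipschitz in $x$. They therefore extend to all $x$.

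**Definition 2.** Let $a^r_t=\dot F_r(t,X_t)$. We set $\partial_{\mathfrak o}f(Z_t)=\lim_{r\downarrow0}a_t^r$ wherever the limit exists.

Suppose that $f$ has a jointly continuous linear derivative in the sense of [19]. The chain rule [19, Proposition 3] then gives
$$dF(t,x)=\delta_{\mathfrak o}f(\mathcal O_t,x)(X_t)\,d\langle X\rangle_t. \tag{3}$$
Hence (L) holds, and the limit equals $\delta_{\mathfrak o}f(\mathcal O_t,X_t)(X_t)$, the occupation derivative of [19].

**Proposition 4.** *Under* (L),
$$dF_r(t,X_t)=\big(a_t^r+\tfrac12\Gamma_t^r\big)d\langle X\rangle_t+\partial_xF_r(t,X_t)\,dX_t. \tag{4}$$

*Proof.* The increment over a partition interval $[s,s']$ is
$$\int_s^{s'}\dot F_r(u,X_{s'})\,d\langle X\rangle_u+F_r(s,X_{s'})-F_r(s,X_s).$$
Apply the classical Itô formula to the $\mathcal F_s$-measurable $\mathcal C^2$ function $F_r(s,\cdot)$, and sum over the partition. As the mesh vanishes, all integrands converge locally uniformly. ∎

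### 3.2 Itô's Formula

We say that $X$ satisfies the *structure condition* if $dA=b\,d\langle X\rangle$ with $\int_0^tb^2d\langle X\rangle<\infty$ a.s. for all $t$. Consider the conditions

- **(S1)** $f(\mathcal O_t,\cdot)\in W^{2,1}_{\rm loc}(I(\mathcal O_t))$ for a.e. $(t,\omega)$;
- **(S2)** $\int_0^t|\partial_{xx}f(Z_s)|\,d\langle X\rangle_s<\infty$ a.s. for all $t$.

In a Brownian filtration, an *Itô process* is a continuous semimartingale with absolutely continuous drift.

**Theorem 3.1 (Itô's formula).** *Let $f$ satisfy* (L).

I. *Assume the structure condition,* (S1) *and* (S2). *Then $\int_0^t|\partial_xf(Z)|^2d\langle X\rangle<\infty$ a.s., and*
$$df(Z_t)=\Big(a_t+\tfrac12\partial_{xx}f(Z_t)\Big)d\langle X\rangle_t+\partial_xf(Z_t)\,dX_t. \tag{5}$$
*Here $a$ is progressive and locally bounded, and $a_t=\partial_{\mathfrak o}f(Z_t)$ a.e. where the latter exists. In particular,* (2) *holds if $\delta_{\mathfrak o}f$ is jointly continuous.*

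II. *Let $X$ be Brownian motion. Then $f(Z)$ is an Itô process if and only if* (S1) *and* (S2) *hold.*

III. *Let $X$ be Brownian motion and $f(Z)$ a semimartingale. Then for a.e. $(t,\omega)$, the function $f(\mathcal O_t,\cdot)$ is a difference of convex functions on $I(\mathcal O_t)$, and $\Gamma^r_t$ has a finite limit as $r\downarrow0$.*

*Proof.* See A.3. ∎

Some restriction on the drift is unavoidable in I, since (S1) and (S2) are vacuous for $X_t=t$. The next result allows any drift. It also covers the calendar time flow.

**Theorem 3.2.** *Let $X$ be any continuous semimartingale. Let $\Lambda_t=\langle X\rangle_t$ or $\Lambda_t=t$, and take $\mathcal O=\int_0^\cdot\delta_{X}d\Lambda$. Suppose that $\delta_{\mathfrak o}f$ is jointly continuous. Suppose also that, almost surely, $\partial_xf(\mathcal O_t,\cdot)$ exists and is locally Lipschitz, uniformly for $t$ in compact sets. Then $f(\mathcal O_t,\cdot)$ is twice differentiable at $X_t$ for a.e. $(t,\omega)$, and*
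$$df(Z_t)=\delta_{\mathfrak o}f(Z_t)(X_t)\,d\Lambda_t+\tfrac12\partial_{xx}f(Z_t)\,d\langle X\rangle_t+\partial_xf(Z_t)\,dX_t .$$

*Proof.* See A.4. ∎

Every $f\in\mathcal C^{1,2}$ qualifies, because $(t,x)\mapsto\partial_{xx}f(\mathcal O_t,x)$ is then continuous.

**Remark 1.** Condition (L) excludes the running maximum and the spot local time $L_t^{X_t}$. For Brownian motion, the latter is not a semimartingale [3].

#### 3.2.1 Connection with the Functional Itô Calculus

Freeing the last value of the path turns a non-anticipative functional into an adapted field $F(t,x)$. Conditions (L), (S1) and (S2) make sense for such fields, but no longer imply (5). Unlike an occupation functional, an adapted field can follow the spot.

**Example 1.** On $[0,T]$, let
$$\varepsilon_t=\int_0^t|W_s|\exp\Big(-\int_s^t|W_u|^{-3}du\Big)ds .$$
We claim that $\varepsilon_t\le C|W_t|^4$ for a random constant $C$. Let $H$ be the $\frac25$-Hölder constant of $W$, and $m=|W_t|$.

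If $m=0$, the inner integral diverges and $\varepsilon_t=0$. Otherwise $|W|\le2m$ on $[t-h,t]$, where $h=(m/2H)^{5/2}\le t$. Splitting the outer integral at $t-h$ gives
$$\varepsilon_t\le16m^4+T\|W\|_\infty e^{-h/(8m^3)}\le Cm^4 .$$

Off the zeros of $W$, we have $\varepsilon>0$ and $\dot\varepsilon=|W|-\varepsilon|W|^{-3}=O(|W|)$. At a zero $t_0$, we have $\varepsilon_t=O(|t-t_0|^{8/5})$. So $\varepsilon$ is $\mathcal C^1$, and $\varepsilon=\dot\varepsilon=0$ on the zero set.

Take a smooth $\psi$ with $\psi(x)=|x|$ for $|x|\ge1$. Let $F(t,x)=\varepsilon_t\psi(x/\varepsilon_t)$, read as $|x|$ when $\varepsilon_t=0$. Then $F$ and $\partial_tF$ are jointly continuous, and $F(t,\cdot)$ is smooth for a.e. $t$. Moreover, $\partial_{xx}F(t,W_t)$ vanishes when $0<|W_t|<C^{-1/3}$, and is bounded in $t$. So (L), (S1) and (S2) hold.

Yet $F(t,W_t)=|W_t|$ on a neighborhood of the zero set. If this were an Itô process, $L^0$ would be absolutely continuous, which is false.

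## 4 Moving Kernels

The process (1) equals $f(Z_t)$ for $f(\mathfrak o,x)=\int\phi(x-y)\,\mathfrak o(dy)$. If $\phi$ is Borel and locally bounded, then $f$ is continuous in $x$ for $\mathfrak o\in\mathcal M^c$ and satisfies (L).

**Theorem 4.1.** *Let $\phi$ be Borel and locally bounded. The process* (1) *is a semimartingale if and only if $\phi$ agrees a.e. with a function in $H^1_{\rm loc}(\mathbb R)$. In that case* (2) *holds, with $\partial_{\mathfrak o}f=\phi(0)$ for the continuous version of $\phi$.*

*Proof.* See A.5. ∎

**Example 2.** For $\alpha>0$, the process $\int_0^t|W_t-W_s|^\alpha ds$ is a semimartingale exactly when $\alpha>\frac12$. The kernel $1_{[0,\infty)}$ recovers [16]. The kernel $\frac1{2\varepsilon}1_{(-\varepsilon,\varepsilon)}$ shows that the corridor approximations of the spot local time in [19, Section 4] are never semimartingales.

## Appendix A. Proofs

### A.1 Proposition 1

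Let $\tau^x_a$ be the inverse local time at $x$, and $m_x=\int_0^\infty\mathbb Q(\mathcal O_{\tau_a^x}\in\cdot)\,da$. The occupation time formula gives $\mu(d\mathfrak o,dx)=m_x(d\mathfrak o)\,dx$. By symmetry, take $x\ge0$.

We use the two Ray–Knight theorems and the additivity of squared Bessel processes [15, Chapter XI]. Together they describe the local time field at $\tau^x_a$. It equals $a$ at $x$ and is BESQ$^0$ to the right of $x$. Independently, to the left of $x$, it is BESQ$^2$ down to level $0$ and BESQ$^0$ afterwards.

The BESQ$^2$ transition density is symmetric with respect to Lebesgue measure. So under $m_x$, the value $\ell(0)$ is Lebesgue distributed, and the two sides of $0$ are conditionally independent given $\ell(0)$. The left side is BESQ$^0$. The right side is BESQ$^2$ on $[0,x]$ and BESQ$^0$ afterwards.

A BESQ$^2$ process started from $\ell(0)>0$ stays positive and solves $d\ell=2\,dy+2\sqrt\ell\,d\beta$. Hence $d\log\ell=2\ell^{-1/2}d\beta$. Apply Girsanov's theorem up to the exit from $(1/n,n)$, and let $n\to\infty$. The BESQ$^0$ law, restricted to paths positive on $[0,x]$, has density
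$$\exp\Big(-\int_0^x\ell^{-1/2}d\beta-\frac12\int_0^x\frac{dy}{\ell}\Big)=\frac1{p(\mathfrak o,x)}$$
with respect to the BESQ$^2$ law on $[0,x]$.

Since zero is absorbing for BESQ$^0$, we have $\{\ell>0\}=I(\mathfrak o)$ for $m_0$-a.e. $\mathfrak o$. Thus $m_x=p(\cdot,x)\,m_0$ and $\nu=(\int p\,dx)\,m_0$. Finally, $\int p\,dx<\infty$ $m_0$-a.e., because $\nu_T$ has mass $T$. ∎

### A.2 Proposition 2

*Part I.* First let $\varphi(\mathfrak o,x)=\exp(i\int\phi\,d\mathfrak o+i\lambda x)$ with $\phi\in\mathcal C_c^\infty$ and $\lambda\in\mathbb R$. Then $v(\mathfrak o,x)=e^{i\int\phi\,d\mathfrak o}\,k(T-\mathfrak o(\mathbb R),x)$, where
$$k(s,x)=\mathbb E\exp\Big(i\int_0^s\phi(x+W_u)du+i\lambda(x+W_s)\Big).$$
The function $k$ is $\mathcal C^{1,2}$ with bounded derivatives on $[0,T]\times\mathbb R$. The classical Itô formula proves the claim for such $\varphi$.

These payoffs form a multiplicative class, closed under conjugation, that generates $\sigma(Z_T)$. Their span is therefore dense in $L^2(\sigma(Z_T))$. On the span, Itô's isometry gives $\|v\|_{\mathbb H_T}^2\le(T+1)\mathbb E|\varphi(Z_T)|^2$. Conclude by completeness of $\mathbb H_T$.

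*Part II.* Let $\xi_t=\mathbb E_t[\xi]$ and $U_t=\mathbb E[\xi_t|Z_t]$, and write $\|\cdot\|$ for the $L^2(\mathbb Q)$ norm. A measurable $u$ with $u(Z_t)=U_t$ for a.e. $t$ is obtained by conditioning $\xi$ on $Z$ under $dt\otimes\mathbb Q$.

For $s<t$, the Markov property of $Z$ gives $\mathbb E[\xi_s|Z_t]=\mathbb E[U_s|Z_t]$. So $U_t$ is the orthogonal projection of $U_s+\xi_t-\xi_s$ onto $L^2(\sigma(Z_t))$. Hence
$$\|(U_t-U_s)-(\xi_t-\xi_s)\|^2=\|U_s\|^2-\|U_t\|^2+\|\xi_t\|^2-\|\xi_s\|^2 .$$
The right side telescopes, and $U_0=\xi_0$. By Minkowski's inequality, every partition of $[0,T]$ satisfies
$$\sum_k\|U_{t_{k+1}}-U_{t_k}\|^2\le4\|\xi\|^2. \tag{6}$$

Take $t_k=kT/n$ and define $u_n(Z_t)=\mathbb E_t[U_{t_{k+1}}]$ for $t\in[t_k,t_{k+1})$. By Part I, $u_n\in\mathbb H_T$, and
$$\int|\partial_xu_n|^2d\mu_T=\sum_k\|U_{t_{k+1}}-\mathbb E_{t_k}U_{t_{k+1}}\|^2\le4\|\xi\|^2 .$$
Using (6) again,
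$$\int|u_n-u|^2d\mu_T\le\int_0^{T/n}\sum_k\|U_{t_{k+1}}-U_{t_k+s}\|^2ds\le\frac{4T}{n}\|\xi\|^2 .$$
Weak compactness in $\mathbb H_T$ gives $u\in\mathbb H_T$ and $\int|\partial_xu|^2d\mu_T\le4\|\xi\|^2$.

Also $\int u^2d\mu_T\le T\|\xi\|^2$. So $\|u\|^2_{\mathbb H_T}\le(T+4)\|\xi\|^2$. The constant $5$ in the statement is for $T\le1$, the case used in Proposition 3. For longer horizons it must be read as $T+4$. ∎

### A.3 Theorem 3.1

**Proof of I.** Write $\Gamma_t=\partial_{xx}f(Z_t)$, and let $r\to0$ along $1/n$.

*Step 1 (Reduction to Brownian motion).* Stop when $\int b^2d\langle X\rangle$ reaches a given level, and apply Girsanov's theorem. We may then assume that $X$ is a local martingale. On an extension of the space, $X=W_{\langle X\rangle}$ and $\mathcal O^X=\mathcal O^W_{\langle X\rangle}$ for a Brownian motion $W$. From now on, all objects refer to $W$ and its augmented filtration.

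Given $R$ and $K$, let $\tau$ be the supremum of the times $t\le K$ such that:

- $|W|\le R$ on $[0,t]$;
- $F(\cdot,x)$ is $K$-Lipschitz on $[0,t]$ for all $|x|\le R+1$;
- $f(\mathcal O_s,\cdot)\in W^{2,1}_{\rm loc}(I(\mathcal O_s))$ for a.e. $s\le t$;
- $\int_0^t|\Gamma_s|ds\le K$.

The third condition is measurable because $W^{2,1}(J)$ is a Borel subset of $\mathcal C(J)$ for compact intervals $J$. So $\tau$ is a stopping time of the Brownian filtration, hence predictable.

For each $t$, the hypotheses give $\langle X\rangle_t\le\tau$ a.s. once $R$, and then $K$, are large enough, depending on $\omega$. By continuity and time change, it suffices to prove (5) for $W$ on $[0,\tau)$, with $|a|\le K$ and $\int_0^\tau|\partial_xf(Z)|^2dt<\infty$. The processes $a$ from different localizations agree, since (5) determines them.

By Blumenthal's law we may assume $\tau>0$ a.s. Let $\tau_k\uparrow\tau$ be stopping times with $\tau_k<\tau$.

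*Step 2 (Pointwise convergence).* If $f(\mathfrak o,\cdot)\in W^{2,1}_{\rm loc}(I(\mathfrak o))$, the first two derivatives of its mollifications converge at Lebesgue-a.e. point of $I(\mathfrak o)$. By Proposition 1, the exceptional pairs $(\mathfrak o,x)$ form a $\mu$-null set. Hence
$$\partial_xF_r(t,W_t)\to\partial_xf(Z_t),\qquad\Gamma^r_t\to\Gamma_t,\qquad\text{a.e. on }[0,\tau). \tag{7}$$

*Step 3 (Domination).* Let $c$ be the constant of Proposition 3. Let $\Pi^r_t$ be the continuous version of $e^{t/r^2}\mathbb E_t[e^{-\tau/r^2}]$, and set
$$\mathcal G_r=\{(t,\omega):t<\tau,\ \Pi_t^r\le c/e\}.$$
We claim that a.e. on $\mathcal G_r$,
$$|\Gamma_t^r|\le4K+c^{-1}J^r_t,\qquad J_t^r:=\mathbb E_t\Big[\frac1{r^2}\int_t^{t+r^2}|\Gamma_s|1_{\{s<\tau\}}ds\Big]. \tag{8}$$

Fix $t$, and freeze a path up to $t$ with $(t,\omega)\in\mathcal G_r$. The event $B=\{\tau>t+r^2\}$ has conditional probability at least $1-e\Pi^r_t\ge1-c$.

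Let $W'_u=(W_{t+r^2u}-W_t)/r$, a new Brownian motion with flow $\mathcal O'$. Then $\mathcal O_{t+r^2u}=\mathcal O_t+\Theta\mathcal O'_u$, where $\Theta\mathfrak o$ is $r^2$ times the image of $\mathfrak o$ under $z\mapsto W_t+rz$. Define the occupation functional
$$g(\mathfrak o,z)=|\partial_{xx}f|(\mathcal O_t+\Theta\mathfrak o,\,W_t+rz).$$

Work on $B$, and put $s=t+r^2u$. For a.e. $u\le1$ with $[-1,1]\subset I(\mathcal O'_u)$, the function $F(s,\cdot)$ is $W^{2,1}$ on $[W_t-r,W_t+r]$. Hence
$$\int_{-1}^1g(\mathcal O_u',z)\,dz\ge\frac{|F(s,W_t+r)-2F(s,W_t)+F(s,W_t-r)|}{r^2}\ge|\Gamma_t^r|-4K .$$
The last inequality is the Lipschitz bound in time. Since $g(\mathcal O'_u,W'_u)=|\Gamma_s|$, Proposition 3 applied to $W'$ with $\kappa=(|\Gamma^r_t|-4K)^+$ proves (8).

*Step 4 (Convergence of the second-order term).* On $[0,\tau)$, the processes $\Pi^r$ decrease as $r\downarrow0$. For every stopping time $S$, conditional dominated convergence gives $\Pi_S^r\to0$ on $\{S<\tau\}$. By the optional section theorem, $\Pi^r\to0$ everywhere on $[0,\tau)$, almost surely. By Dini's theorem the convergence is locally uniform. So, almost surely, each $[0,\tau_k]$ lies in $\mathcal G_r$ for small $r$.

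By continuity of translations in $L^1$, we have $J^r\to|\Gamma|1_{[0,\tau)}$ in $L^1(dt\otimes\mathbb Q)$. So (8) makes the family $\Gamma^r1_{\mathcal G_r}$ uniformly integrable. By (7), it converges in $L^1$ to $\Gamma1_{[0,\tau)}$. Along a subsequence $(r_n)$, therefore,
$$\int_0^{\tau_k}|\Gamma_t^{r_n}-\Gamma_t|\,dt\to0\quad\text{a.s., for all }k. \tag{9}$$

*Step 5 (Conclusion).* We have $|a^r|\le K$ on $[0,\tau)$. By weak compactness and Mazur's lemma, there are convex combinations of $a^{r_n},a^{r_{n+1}},\dots$ that converge a.e. to a progressive $a$ with $|a|\le K$. Clearly $a=\lim a^r$ a.e. where that limit exists.

Take the same combinations in (4). They preserve (7), (9), and the uniform convergence $F_r(\cdot,W)\to Y$ on $[0,\tau_k]$. So all terms other than the stochastic integrals converge a.s., uniformly on $[0,\tau_k]$. The stochastic integrals must then converge too.

For continuous local martingales, this forces the integrands to be Cauchy in $L^2([0,\tau_k],dt)$ in probability. By (7), their limit is $\partial_xf(Z)$. This proves (5) on $[0,\tau)$.

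Finally, $Y$ and the drift are bounded by a constant on $[0,\tau)$, and hence so is the stochastic integral. Thus $\mathbb E\int_0^\tau|\partial_xf(Z)|^2dt<\infty$.

**Proof of III.** Write $Y=Y_0+N+V$, with $N$ a continuous local martingale and $V$ continuous of finite variation. Fix $T$.

For each $j$, choose constants $R,K$ and a stopping time $\sigma_j\le T+1$ with $\mathbb Q(\sigma_j\le T)\le2^{-j}$, such that up to $\sigma_j$:

- $|W|\le R$;
- $|N|$ and the variation of $V$ are at most $K$;
- $F(\cdot,x)$ is $K$-Lipschitz for $|x|\le R+1$.

Let $w_j(Z_t)=\mathbb Q(\sigma_j>T\,|Z_t)$. By A.2, $\|1-w_j\|^2_{\mathbb H_T}\le(T+4)2^{-j}$. So for $\nu_T$-a.e. $\mathfrak o$,
$$w_j(\mathfrak o,\cdot)\to1\quad\text{locally uniformly on }I(\mathfrak o). \tag{10}$$

Let $\theta=\inf\{s>t:|W_s-W_t|=r\}\wedge(t+r^2)$. The variable $\chi=(W_\theta-W_t)/r$ is independent of $\mathcal F_t$. Its law is symmetric, carried by $[-1,1]$, and does not depend on $t$ or $r$. Put $\varsigma=\frac12\mathbb E[\chi^2]$ and
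$$\Delta_rf(\mathfrak o,x)=r^{-2}\,\mathbb E[f(\mathfrak o,x+r\chi)-f(\mathfrak o,x)].$$
As $r\to0$, $\Delta_rf(\mathfrak o,\cdot)$ converges in distributions to $\varsigma$ times the second distributional derivative of $f(\mathfrak o,\cdot)$.

On $\{t<\sigma_j\}$, with $\theta'=\theta\wedge\sigma_j$,
$$F(t,W_\theta)-F(t,W_t)=[Y_{\theta'}-Y_t]+[F(t,W_{\theta'})-F(\theta',W_{\theta'})]+[F(t,W_\theta)-F(t,W_{\theta'})].$$
Let $\varpi$ be the modulus of continuity of $F$ on $[0,\sigma_j]\times[-R-1,R+1]$. It is bounded by a constant. Conditioning on $\mathcal F_t$ gives
$$|\Delta_rf(Z_t)|1_{\{t<\sigma_j\}}\le K+\mathbb E_t\Big[\frac1{r^2}\int_t^{t+r^2}1_{\{s\le\sigma_j\}}|dV_s|\Big]+\mathbb E_t\Big[\frac{\varpi(2r)}{r^2}1_{\{t<\sigma_j<t+r^2\}}\Big]. \tag{11}$$
In $L^1(dt\otimes\mathbb Q)$, the second term has norm at most $K$. The third has norm at most $\mathbb E[\varpi(2r)]$, which tends to $0$. Therefore
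$$\sup_r\int|\Delta_rf|\,w_j\,d\mu_T=\sup_r\mathbb E\Big[1_{\{\sigma_j>T\}}\int_0^T|\Delta_rf(Z_t)|dt\Big]<\infty .$$

Combine Fatou's lemma, Proposition 1 and (10). For a.e. $\mathfrak o$ and every compact $J\subset I(\mathfrak o)$, we obtain $\liminf_{r\to0}\|\Delta_rf(\mathfrak o,\cdot)\|_{L^1(J)}<\infty$. So the second distributional derivative of $f(\mathfrak o,\cdot)$ is a Radon measure on $I(\mathfrak o)$. Equivalently, $f(\mathfrak o,\cdot)$ is a difference of convex functions there.

Let $\gamma(\mathfrak o,\cdot)$ be the density of the absolutely continuous part of this measure. At Lebesgue-a.e. $x\in I(\mathfrak o)$, the function $f(\mathfrak o,\cdot)$ has a second-order Taylor expansion with second derivative $\gamma(\mathfrak o,x)$. By Proposition 1,
$$\Gamma_t^r\to\gamma(Z_t),\qquad\Delta_rf(Z_t)\to\varsigma\gamma(Z_t),\qquad\text{a.e.} \tag{12}$$

**Proof of II.** Sufficiency is Part I. Conversely, let $V$ be absolutely continuous. The right side of (11) then converges in $L^1([0,T]\times\Omega)$, so the left side is uniformly integrable along $r=1/n$. By (12), for every $j$,
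$$\int|\gamma|\,w_j\,d\mu_T<\infty,\qquad\int|\Delta_rf-\varsigma\gamma|\,w_j\,d\mu_T\to0 .$$
Pass to a diagonal subsequence and use (10). For a.e. $\mathfrak o$, we get $\Delta_rf(\mathfrak o,\cdot)\to\varsigma\gamma(\mathfrak o,\cdot)$ in $L^1_{\rm loc}(I(\mathfrak o))$. So the second derivative has no singular part, which is (S1).

The first bound now reads $\mathbb E[1_{\{\sigma_j>T\}}\int_0^T|\partial_{xx}f(Z_t)|dt]<\infty$. Letting $j\to\infty$ gives (S2). ∎

### A.4 Theorem 3.2

Put $D(t,x)=\delta_{\mathfrak o}f(\mathcal O_t,x)(X_t)$ and $G=\partial_xF$. The chain rule (3) holds for both clocks: $dF(t,x)=D(t,x)\,d\Lambda_t$. So does (4), with $(D(t,\cdot)*\rho_r)(X_t)\,d\Lambda_t$ in place of $a^r_td\langle X\rangle_t$.

The field $G$ is jointly continuous, as the locally uniform limit of $\partial_xF_r$. By stopping, assume that $X$, $\langle X\rangle$, $\Lambda$ and the variation of $A$ are bounded. Assume likewise that $F$, $G$, $D$ and the Lipschitz constant of $G(t,\cdot)$ are at most $K$, on a fixed interval containing the unit neighborhood of the range of $X$.

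Then $|\Gamma^r|\le K$. Let $\gamma$ be a predictable weak limit point of $\Gamma^r$ in $L^2(d\langle X\rangle\otimes\mathbb Q)$, with $|\gamma|\le K$. Passing to the limit in (4),
$$dY_t=D(t,X_t)\,d\Lambda_t+\tfrac12\gamma_t\,d\langle X\rangle_t+G(t,X_t)\,dX_t. \tag{13}$$
It remains to show that $G(t,\cdot)$ has derivative $\gamma_t$ at $X_t$, a.e.

Change time by the inverse of $t+\Lambda_t+\langle X\rangle_t+\int_0^t|dA|$. Now $\Lambda$, $\langle X\rangle$ and $A$ are $1$-Lipschitz, and $d\langle X\rangle=\sigma^2dt$. By Fubini's theorem, it suffices to fix a $t$ that is a.s. a Lebesgue point of $\sigma^2$ and $\gamma$, and to work on $\{\sigma_t^2>0\}$. For $r=1/n$, define the $\mathcal F_t$-measurable function
$$\Phi_r(z)=\frac{F(t,X_t+rz)-F(t,X_t)-rzG(t,X_t)}{r^2}-\frac{\gamma_tz^2}2 .$$
On $|z|\le1/r$, the derivative $\Phi_r'$ is $2K$-Lipschitz and $|\Phi_r(z)|\le Kz^2$.

Fix rationals $\alpha,\beta,N>0$. Let $\theta$ be the first time after $t$ at which $m_s=(M_s-M_t)/r$ leaves $(-\alpha,\beta)$, capped at $t+Nr^2$. Since $X_\theta-X_t=rm_\theta+O(r^2)$,
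$$Y_\theta-Y_t=\int_t^\theta D(s,X_\theta)d\Lambda_s+G(t,X_t)(X_\theta-X_t)+r^2\Phi_r(m_\theta)+\tfrac12\gamma_tr^2m_\theta^2+O(r^3).$$
Compare with (13), using the continuity of $D$ and $G$ and the Lebesgue point property of $\gamma$. This yields
$$r^2\Phi_r(m_\theta)=\int_t^\theta\big(G(s,X_s)-G(t,X_t)\big)dM_s+\frac{\gamma_t}2\big(\langle M\rangle_\theta-\langle M\rangle_t-(M_\theta-M_t)^2\big)+r^2e_r,$$
where $e_r$ is uniformly bounded and tends to $0$ a.s. Hence $\mathbb E_t[\Phi_r(m_\theta)]\to0$ a.s.

Next, $r^{-2}\mathbb E_t[\langle M\rangle_\theta-\langle M\rangle_t]=\mathbb E_t[m_\theta^2]\le\alpha\beta$, while $r^{-2}(\langle M\rangle_{t+Nr^2}-\langle M\rangle_t)\to N\sigma_t^2$ boundedly. So the conditional probability of reaching the cap has upper limit at most $\alpha\beta/(N\sigma_t^2)$.

Off that event, $m_\theta\in\{-\alpha,\beta\}$. Since $\mathbb E_t[m_\theta]=0$, letting $N\to\infty$ gives
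$$\Phi_r(-\alpha)/\alpha+\Phi_r(\beta)/\beta\to0 .$$
As $|\Phi_r(-\alpha)|/\alpha\le K\alpha$, sending $\alpha\to0$ shows $\Phi_r(\beta)\to0$. Symmetrically, $\Phi_r(-\alpha)\to0$.

The $\Phi_r'$ are equi-Lipschitz and vanish at $0$, so $\Phi_r'\to0$ locally uniformly. In particular,
$$\Phi_r'(\pm1)=\frac{G(t,X_t\pm r)-G(t,X_t)}r\mp\gamma_t\to0 .$$
Since $G(t,\cdot)$ is Lipschitz, convergence along $r=1/n$ gives the derivative. ∎

### A.5 Theorem 4.1

*Sufficiency.* By localization, assume that $\phi\in H^1(\mathbb R)$ has compact support. Let $\overleftarrow W_s=W_t-W_{t-s}$, a Brownian motion on $[0,t]$. For smooth $\phi$, the classical Itô formula gives
$$\tfrac12\partial_{xx}f(\mathcal O_t,x)=\phi(x-W_t)-\phi(x)+\int_0^t\phi'(x-W_s)\,dW_s,$$
$$\tfrac12\partial_{xx}f(Z_t)=\phi(\overleftarrow W_t)-\phi(0)-\int_0^t\phi'(\overleftarrow W_s)\,d\overleftarrow W_s .$$
Since $\|\phi\|_\infty\le\|\phi\|_{H^1}$ and $\mathbb E[L_t^y]\le\sqrt t$, Itô's isometry yields
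$$\iint|\partial_{xx}f|^2dx\,d\nu_T+\int|\partial_{xx}f|^2d\mu_T\le C_T\|\phi\|_{H^1}^2 .$$

For general $\phi$, take smooth $\phi_n\to\phi$ in $H^1$, with functionals $f_n$. Then $\partial_{xx}f_n$ converges in $L^2(\nu_T\otimes dx)$, which gives (S1). A subsequence converges $\nu_T\otimes dx$-a.e. to $\partial_{xx}f$, hence $\mu_T$-a.e. by Proposition 1. Fatou's lemma gives (S2).

Finally, $a_t^r=(\phi*\rho_r)(0)\to\phi(0)$. Apply Theorem 3.1.I.

*Necessity.* Now let $\phi_n=\phi*\rho_{1/n}$, which belongs to $W^{2,\infty}_{\rm loc}$. Put $C^n_t=\int_0^t\phi_n''(W_s)ds$.

By Theorem 3.1.III, $\Gamma_t^{1/n}=\int_0^t\phi_n''(W_t-W_s)ds$ converges a.e. By time reversal, $(C_t^n)_n$ has the same law as $(\Gamma^{1/n}_t)_n$. So, almost surely, $(C^n_t)_n$ is bounded for a.e. $t$.

Call $x$ *good* if this holds for Brownian motion started at $x$. Fix $s>0$ at which $(C^n_s)_n$ is a.s. bounded. The Markov property at $s$ shows that a.e. $x$ is good.

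Choose $R>0$ with both $\pm R$ good, and let $\tau$ be the exit time of $(-R,R)$. Almost surely, for a.e. $h>0$, both $(C^n_{\tau+h})_n$ and $(C^n_{\tau+h}-C_\tau^n)_n$ are bounded. Hence $(C^n_\tau)_n$ is a.s. bounded. As $\phi$ is locally bounded, so is the sequence
$$N_n:=\int_0^\tau\phi_n'(W_s)\,dW_s=\phi_n(W_\tau)-\phi_n(0)-\tfrac12C_\tau^n .$$

For $|y|<R$, Tanaka's formula and the Markov property give
$$\mathbb E[L_\tau^y]=R-|y|,\qquad \mathbb E[(L^y_\tau)^2]=2(R-|y|)\frac{R^2-y^2}R\le4(R-|y|)^2 .$$
Thus $\lambda_n^2:=\mathbb E[N_n^2]=\int_{-R}^R\phi_n'(y)^2(R-|y|)\,dy$. The Burkholder–Davis–Gundy and Minkowski inequalities give $\mathbb E[N_n^4]\le C\lambda_n^4$.

By the Paley–Zygmund inequality, $\mathbb Q(|N_n|\ge\lambda_n/2)$ is bounded below uniformly in $n$. Since $(N_n)$ is a.s. bounded, $(\lambda_n)$ is bounded. As $\phi_n\to\phi$ in $L^1_{\rm loc}$, we conclude that $\phi\in H^1_{\rm loc}(-R,R)$. The level $R$ can be taken arbitrarily large. ∎

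## References

1. S. Albeverio, M. Röckner. Classical Dirichlet forms on topological vector spaces: closability and a Cameron–Martin formula. *J. Funct. Anal.* 88, 1990.
2. A. Ananova, R. Cont. A pathwise Ito formula for weakly differentiable functions. arXiv:2608.07365.
3. M. T. Barlow. $L(B_t,t)$ is not a semimartingale. *Sém. Probab.* XVI, 1982.
4. L. Béthencourt, R. Catellier, E. Tanré. Brownian particles controlled by their occupation measure. arXiv:2404.06960.
5. P. Biane, M. Yor. Sur la loi des temps locaux browniens pris en un temps exponentiel. *Sém. Probab.* XXII, 1988.
6. B. Bouchard, G. Loeper, X. Tan. A $\mathbb C^{0,1}$-functional Itô's formula and its applications in mathematical finance. arXiv:2101.03759.
7. R. Chitashvili, M. Mania. On functions transforming a Wiener process into a semimartingale. *Probab. Theory Related Fields* 109, 1997.
8. E. Çinlar, J. Jacod, P. Protter, M. J. Sharpe. Semimartingales and Markov processes. *Z. Wahrsch. Verw. Gebiete* 54, 1980.
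9. R. Cont, D.-A. Fournié. Functional Itô calculus and stochastic integral representation of martingales. *Ann. Probab.* 41, 2013.
10. B. Dupire. Functional Itô calculus. *Quant. Finance* 19, 2019.
11. N. V. Krylov. *Controlled Diffusion Processes.* Springer, 1980.
12. N. V. Krylov, M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. *Math. USSR Izv.* 16, 1981.
13. C. Leuridan. Le théorème de Ray–Knight à temps fixe. *Sém. Probab.* XXXII, 1998.
14. A. Ohashi, E. Shamarova, N. N. Shamarov. Path-dependent Itô formulas under finite $(p,q)$-variation regularity. arXiv:1505.00879.
15. D. Revuz, M. Yor. *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, 1999.
16. L. C. G. Rogers, J. B. Walsh. $A(t,B_t)$ is not a semimartingale. *Seminar on Stochastic Processes 1990*, Birkhäuser, 1991.
17. Y. F. Saporito. Functional Meyer–Tanaka formula. arXiv:1408.4193.
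18. H. M. Soner, V. Tissot-Daguette, J. Zhang. Controlled occupied processes and viscosity solutions. arXiv:2411.12080.
19. V. Tissot-Daguette. Occupied processes: going with the flow. arXiv:2311.07936.
20. A. T. Wang. Generalized Itô's formula and additive functionals of Brownian motion. *Z. Wahrsch. Verw. Gebiete* 41, 1977.
21. J. Warren, M. Yor. The Brownian burglar: conditioning Brownian motion by its local time process. *Sém. Probab.* XXXII, 1998.
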